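# A Short Proof that SDP Achieves the Bayes Error Rate in Synchronization and Block Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fei and Chen proved that the standard semidefinite programming (SDP) relaxation has error at most $\exp[-(1-O(1/\sqrt{nI^*}))\,\bar nI^*]$ under $\mathbb Z_2$ Synchronization, the Censored Block Model and the Stochastic Block Model. We give a short, self-contained proof of their theorem. It keeps the second-order term, the success probability, the bounded-degree regime, the exact recovery guarantee, and the uniformity over all feasible matrices that score at least as well as the truth. The error is bounded by a sum with one term per node, and this sum is controlled by its mean and variance. The noise is handled by an elementary inequality, proved here, that dominates a random matrix by a diagonal matrix built from its row norms.

## 1 Introduction

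In the basic probabilistic form of graph clustering, $n$ nodes carry hidden labels $\sigma^*\in\{\pm1\}^n$. Each pair of nodes produces an independent observation $A_{ij}$ whose law depends on $Y^*_{ij}:=\sigma_i^*\sigma_j^*$. Gaussian observations give $\mathbb Z_2$ Synchronization (Z2), noisy and partly erased signs give the Censored Block Model (CBM), and Bernoulli observations give the Stochastic Block Model (SBM).

The best possible fraction of mislabeled nodes is $\exp[-(1+o(1))\bar nI^*]$ [1, 2]. Here $I^*$ is a divergence between the two laws of an observation, and $\bar n$ equals $n$ for Z2 and CBM and $n/2$ for SBM. Fei and Chen showed that the SDP relaxation of maximum likelihood attains this rate.

**Theorem 1 (Informal, [1]).** *If $nI^*\to\infty$, then with probability tending to one the SDP solution $\widehat Y$ and the labels $\widehat\sigma^{\rm sdp}$ rounded from it satisfy*
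$$\max\Big\{\tfrac1{n^2}\|\widehat Y-Y^*\|_1,\ \operatorname{err}(\widehat\sigma^{\rm sdp},\sigma^*)\Big\}\le\exp\big[-(1-o(1))\,\bar nI^*\big].$$

We reprove the full non-asymptotic version of this result, stated below as Theorem 2. The only tail inequalities used are those of Markov and Chebyshev.

### 1.1 Node-by-node analysis

The proof in [1] bounds the noise by one number common to all nodes, and then takes a union bound over the sets of nodes on which the error might sit. In sparse graphs the first step requires trimming high-degree nodes. The second step requires a preliminary bound on the error.

We give each node its own noise threshold, determined by its own row of observations. The SDP error is then at most a constant times the total amount by which the nodes' likelihood margins fall short of their thresholds. A high-degree node simply gets a higher threshold. Each shortfall depends on a single row, so the exponent comes from a product of $n$ scalar expectations.

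### 1.2 Paper organization

Section 2 covers earlier work and the origin of the ideas we use. Sections 3 and 4 give the setting and the results. Section 5 summarizes the argument and Section 6 comments on its scope. The complete proof is in Appendices A–D.

## 2 Related work

### 2.1 Optimality and robustness of SDP

Sharp thresholds for exact recovery by SDP were obtained through dual certificates in [3, 4]. For partial recovery, polynomial error rates were proved in [5], exponential rates in [6], and the optimal exponent in [1]. Our starting point, Lemma 1, is the basic inequality of [1] in likelihood-ratio units. We include its proof.

Gao and Zhang [7] later derived the optimal exponent for Z2, allowing missing entries, from a fixed-point equation for the SDP optimizer. Liu and Moitra [8] attain it under node corruptions with a different algorithm.

The closest precedent for our Step 3 is the work of Guo, Fang and Lu [9] on logarithmically many communities, with degrees of order $\log^2n$. They repair the dual certificate by adding the positive parts of the margin deficits, and bound the error by the total repair. We use this device with a random threshold for each node.

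### 2.2 Sparse random matrices

Feige and Ofek [10], building on the argument of Kahn and Szemerédi [11], showed that a sparse random graph has the expected spectral behavior once its high-degree nodes are deleted; see also [12]. Regularization under a finite variance assumption is studied in [13, 14]. Comparisons of a sparse matrix with a diagonal matrix of degrees arise from the Ihara–Bass formula [15, 16].

Proposition 1 is a comparison of this last kind. Its proof is a union bound in the tradition of [11]. It borrows the rounding to signed powers of two from Bilu and Linial [17], and the subtraction of a square in the exponent from self-normalized inequalities such as [18]. Together these avoid the usual case analysis of light and heavy pairs.

## 3 Problem Set-up

### 3.1 Notations

We write $\mathbf 1$ for the all-one vector, $J=\mathbf 1\mathbf 1^\top$, and $\Pi=\mathrm{Id}-J/n$. The norm $\|\cdot\|_1$ is entrywise, $\|\cdot\|$ is Euclidean, and $\langle M,M'\rangle=\sum_{i,j}M_{ij}M'_{ij}$. The symbol $\preceq$ is the semidefinite order, and $y_+=\max\{y,0\}$. For label vectors,
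$$\operatorname{err}(\sigma,\sigma')=\min_{g\in\{\pm1\}}\tfrac1n\,\#\{i:g\sigma_i\ne\sigma'_i\}.$$

### 3.2 Models

The matrix $A$ is symmetric, with independent entries for $i\le j$. The law of $A_{ij}$ is $P_+$ if $Y^*_{ij}=1$ and $P_-$ otherwise.

**Model 1 (Z2).** $P_\pm=\mathcal N(\pm1,\tau^2)$. Set $I^*=1/(2\tau^2)$ and $\bar n=n$.

**Model 2 (CBM).** $P_\pm$ puts mass $\alpha(1-\epsilon)$ on $\pm1$, mass $\alpha\epsilon$ on $\mp1$, and mass $1-\alpha$ on $0$. Here $\alpha\in(0,1]$, and $\epsilon\in(0,\frac12)$ is a constant. Set $I^*=\alpha(\sqrt{1-\epsilon}-\sqrt\epsilon)^2$ and $\bar n=n$.

**Model 3 (SBM).** $P_+=\mathrm{Ber}(p)$ and $P_-=\mathrm{Ber}(q)$ with $0<q<p<1$, and $\sum_i\sigma_i^*=0$. Set $I^*=-2\log\big[\sqrt{pq}+\sqrt{(1-p)(1-q)}\big]$ and $\bar n=n/2$.

The parameters $\tau,\alpha,p,q$ may depend on $n$.

### 3.3 SDP relaxation

A matrix $Y$ is *feasible* if $Y\succeq0$ and $Y_{ii}=1$ for all $i$. In Model 3 we also require $\langle Y,J\rangle=0$. The SDP maximizes $\langle A,Y\rangle$ over feasible $Y$. Since $Y^*$ is feasible, every maximizer lies in
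$$\mathcal Y(A)=\{Y\text{ feasible}:\langle A,Y\rangle\ge\langle A,Y^*\rangle\}.$$
For $\widehat Y\in\mathcal Y(A)$, let $\widehat\sigma^{\rm sdp}$ be the sign vector of a top eigenvector of $\widehat Y$, with $\operatorname{sign}(0)=1$.

## 4 Main results

### 4.1 Upper bounds on the SDP errors

**Theorem 2 (Upper bound; [1, Theorem 3]).** *Fix $c_0,c_1\in(0,1)$. Consider Model 1, Model 2, or Model 3 with $c_0p\le q<p\le1-c_1$. There are constants $C_e,C_e'>0$ with the following property. If $nI^*\ge2$, then with probability at least $1-10\exp(-\sqrt{\log n})$, all $\widehat Y\in\mathcal Y(A)$ simultaneously satisfy*
$$\frac1n\|\widehat Y-Y^*\|_1\le\left\lfloor n\exp\Big[-\Big(1-\frac{C_e}{\sqrt{nI^*}}\Big)\bar nI^*\Big]\right\rfloor,$$
$$\operatorname{err}(\widehat\sigma^{\rm sdp},\sigma^*)\le\exp\Big[-\Big(1-\frac{C_e'}{\sqrt{nI^*}}\Big)\bar nI^*\Big].$$

As in [1], constants may depend on $c_0$, $c_1$ and $\epsilon$, and on nothing else. Because of the floor, $\mathcal Y(A)=\{Y^*\}$ on the same event once $\bar nI^*\ge\log n+C\sqrt{\log n}$ for a large constant $C$.

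### 4.2 Robustness under semirandom models

Robustness follows exactly as in [1, Theorem 4]. Suppose an adversary sees $A$ and adds a matrix $\Delta$ with $\Delta_{ij}Y^*_{ij}\ge0$ for all $i,j$. A feasible $Y$ has entries in $[-1,1]$, so $\langle\Delta,Y-Y^*\rangle\le0$. Hence $\mathcal Y(A+\Delta)\subseteq\mathcal Y(A)$, and Theorem 2 covers the modified input.

### 4.3 Comparison with existing proofs

The table lists the components of the proof in [1] and what takes their place.

| In [1] | Here |
|---|---|
| Pilot bound, using Grothendieck's inequality for CBM and SBM | Not needed |
| Imported spectral norm bounds for each model | Proposition 1, proved in full |
| Trimming, and estimates for the trimmed part | Not needed |
| Order statistics, a union bound over subset sums, and two cases for the size of the error | Inequality (5), and two moments of one sum |
| Moment generating function identities for each model | The likelihood-ratio identity (1) |
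| Davis–Kahan theorem | Cauchy–Schwarz |

The later arguments do not give Theorem 2. The analysis in [7] treats Gaussian noise and the optimizer, and starts from a pilot bound. The paper [8] concerns another algorithm. The paper [9] concerns another model and SDP, in a regime where the noise has small operator norm without regularization.

## 5 Proof Outline

Let $B_{ij}$ be half the log-likelihood ratio of $A_{ij}$ in favor of the true value of $Y^*_{ij}$. Call $D_i=\sum_jB_{ij}$ the *margin* of node $i$, and let $W=B-\mathbb EB$.

**Step 1.** Each $\widehat Y\in\mathcal Y(A)$ gives a matrix $X\succeq0$ with $X_{ii}\le4$ whose trace is $\frac1n\|\widehat Y-Y^*\|_1$. It satisfies $\sum_iD_iX_{ii}\le\langle W,X\rangle$.

**Step 2.** With high probability $W\preceq\operatorname{diag}(\Gamma_i)$. The threshold $\Gamma_i$ depends only on row $i$, and is typically of order $\sqrt{nI^*}$.

**Step 3.** The first two steps give $\operatorname{Tr}X\le4\sum_i(1+\Gamma_i-D_i)_+$. Each summand is at most $e^{\Gamma_i-D_i}$. The bound $\mathbb Ee^{-D_i}\le e^{-\bar nI^*}$ produces the Bayes exponent, and $\Gamma_i$ produces the second-order term.

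## 6 Discussion

The argument uses little about the three models. Their log-likelihood ratios are affine in the observation, the mean of $B$ is orthogonal to $X$, and the entries of $B$ are Gaussian or bounded. The conditions involving $c_0,c_1,\epsilon$ serve only to give boundedness. We have not optimized constants, and we do not revisit the lower bounds of [1, 2], which are separate results.

# Appendices

## A Preliminaries

Write $\sigma=\sigma^*$ and $N=\bar nI^*$, so that $N\ge nI^*/2\ge1$. We assume $n\ge100$, since otherwise $10e^{-\sqrt{\log n}}>1$ and there is nothing to prove.

The laws $P_+$ and $P_-$ have the same support, and on it
$$\ell(x):=\tfrac12\log\frac{dP_+}{dP_-}(x)=t(x-\lambda)\qquad\text{with }t>0.$$
In Model 1, $t=\tau^{-2}$ and $\lambda=0$. In Model 2, $t=\frac12\log\frac{1-\epsilon}\epsilon$ and $\lambda=0$. In Model 3, $t$ and $\lambda$ are determined by $\ell(1)=\frac12\log\frac pq>0$ and $\ell(0)=\frac12\log\frac{1-p}{1-q}<0$.

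For $i\ne j$ let $B_{ij}=\sigma_i\sigma_j\,\ell(A_{ij})$. Then $e^{-2B_{ij}}$ is the likelihood ratio of the wrong law of $A_{ij}$ to the true one. Therefore
$$\mathbb Ee^{-2B_{ij}}=1,\qquad\mathbb Ee^{-B_{ij}}=\int\sqrt{dP_+\,dP_-}=:\rho.\tag{1}$$
In the three models $\rho$ equals $e^{-I^*}$, $1-I^*$ and $e^{-I^*/2}$ respectively. In every case,
$$1-N/n\le\rho\le e^{-N/n}.\tag{2}$$

On the diagonal, let $B_{ii}$ be the constant $\int\ell\,dP_+$. Jensen's inequality gives $e^{-B_{ii}}\le\rho$. For all $i,j$, the mean $\mathbb EB_{ij}$ now depends only on $\sigma_i\sigma_j$, so
$$\mathbb EB=\beta_0J+\beta_1\sigma\sigma^\top$$
for some scalars $\beta_0,\beta_1$. In Models 1 and 2 we have $\beta_1=0$, because $\ell$ is linear and $\sigma_i\sigma_jA_{ij}\sim P_+$. Define
$$W=B-\mathbb EB,\qquad D_i=\sum_{j=1}^nB_{ij},\qquad R_i=\sum_{j=1}^nW_{ij}^2,$$
and note that $W$ has zero diagonal.

In Models 2 and 3 we have $|B_{ij}|\le K$, where $K=\frac12\log\frac{1-\epsilon}\epsilon$ and $K=\frac12\log\frac1{\min\{c_0,c_1\}}$ respectively. Set $s=e^K\sqrt{2N}$ in these models, and $s=\sqrt{2N}$ in Model 1. Then for $i\neq j$,
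$$\mathbb EW_{ij}^2\le s^2/n.\tag{3}$$
In Model 1 this is an equality. In the other models, $|B_{ij}|\le e^K|1-e^{-B_{ij}}|$ by the mean value theorem, and $\mathbb E(1-e^{-B_{ij}})^2=2(1-\rho)\le2N/n$ by (1) and (2).

## B Proof of the first inequality in Theorem 2

The three statements in this appendix are proved in Appendix C.

### B.1 Step 1: Basic inequality

For $\widehat Y\in\mathcal Y(A)$ define
$$\gamma=\tfrac1n\|\widehat Y-Y^*\|_1,\qquad Z=(\sigma_i\sigma_j\widehat Y_{ij})_{i,j},\qquad X=\Pi Z\Pi.$$

**Lemma 1.** *We have $X\succeq0$, $\max_iX_{ii}\le4$ and $\operatorname{Tr}X=\gamma$. Moreover,*
$$\sum_iD_iX_{ii}\le\langle W,X\rangle.$$

### B.2 Step 2: Controlling the noise

**Proposition 1.** *Let $s>0$, and let $W$ be any symmetric $n\times n$ random matrix with zero diagonal whose entries above the diagonal are independent, centered, and of variance at most $s^2/n$. Put $R_i=\sum_jW_{ij}^2$. With probability at least $1-1/n$,*
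$$W\preceq\operatorname{diag}\big(112\,s+8R_i/s\big)_{i\le n}.$$

By (3), this applies to our $W$. Define
$$\Gamma_i=\begin{cases}144\,s&\text{in Model 1},\\ 112\,s+8R_i/s&\text{in Models 2 and 3}.\end{cases}$$
In Model 1, $nR_i/s^2$ is a $\chi^2_{n-1}$ variable, so
$$\mathbb P(R_i>4s^2)\le e^{-n}\,\mathbb Ee^{\chi^2_{n-1}/4}=e^{-n}2^{(n-1)/2}\le n^{-2}.$$
Thus in all three models, with probability at least $1-2/n$,
$$W\preceq\operatorname{diag}(\Gamma_1,\dots,\Gamma_n).\tag{4}$$

### B.3 Step 3: Summing over nodes

Let $h_i=(1+\Gamma_i-D_i)_+$ and $H=\sum_ih_i$. These variables do not depend on $\widehat Y$.

**Lemma 2.** *There is a constant $C$ such that $H\le ne^{-N+C\sqrt N}$ with probability at least $1-e^{-\sqrt{\log n}}$.*

Suppose that (4) and the bound of Lemma 2 both hold. This fails with probability at most $2/n+e^{-\sqrt{\log n}}\le3e^{-\sqrt{\log n}}$.

Take any $\widehat Y\in\mathcal Y(A)$. Lemma 1 and (4) give $\sum_i(\Gamma_i-D_i)X_{ii}\ge0$. Since $0\le X_{ii}\le\min\{4,\gamma\}$,
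$$\gamma=\sum_iX_{ii}\le\sum_i(1+\Gamma_i-D_i)X_{ii}\le H\min\{4,\gamma\}.\tag{5}$$
If $H<1$, this forces $\gamma=0$. If $H\ge1$, it gives $\gamma\le4H\le5H-1$. In both cases $\gamma\le\lfloor5H\rfloor$. As $5\le e^{2\sqrt N}$, we obtain
$$\gamma\le\big\lfloor ne^{-N+(C+2)\sqrt N}\big\rfloor.\tag{6}$$
Finally, $\sqrt N\le\sqrt2\,N/\sqrt{nI^*}$. So (6) gives the first inequality of Theorem 2 with $C_e=\sqrt2(C+2)$. ∎

## C Proofs of technical lemmas in Appendix B

### C.1 Proof of Lemma 1

The matrix $Z$ is the Gram matrix of some unit vectors $v_1,\dots,v_n$. Let $\bar v$ be their average. Then $X$ is the Gram matrix of the vectors $v_i-\bar v$, so $X\succeq0$ and $X_{ii}\le4$. Also,
$$\gamma=\tfrac1n\sum_{i,j}(1-Z_{ij})=n-n\|\bar v\|^2=\operatorname{Tr}X.\tag{7}$$

Next,
$$Z_{ij}-1=-\tfrac12\|v_i-v_j\|^2=X_{ij}-\tfrac12(X_{ii}+X_{jj}).$$
The matrix $\widehat Y-Y^*$ has zero diagonal, and $\lambda\langle J,\widehat Y-Y^*\rangle=0$ in every model. Hence
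$$0\le t\langle A-\lambda J,\widehat Y-Y^*\rangle=\sum_{i,j}B_{ij}(Z_{ij}-1)=\langle B,X\rangle-\sum_iD_iX_{ii}.$$

It remains to check that $\langle\mathbb EB,X\rangle=\beta_0\mathbf 1^\top X\mathbf 1+\beta_1\sigma^\top X\sigma$ vanishes. The first term is zero because $\Pi\mathbf 1=0$. The second is present only in Model 3. There $\Pi\sigma=\sigma$, so $\sigma^\top X\sigma=\sigma^\top Z\sigma=\langle\widehat Y,J\rangle=0$. ∎

### C.2 Proof of Proposition 1

By scaling, assume $s=1$. For $L\ge0$ and all real $z$,
$$e^{L(z-z^2)}\le1+Lz+e^Lz^2.\tag{8}$$
For $|z|\le1$ this follows from the power series of $e^{Lz}$. For $|z|>1$ the left side is at most $1$, while $e^Lz^2\ge L|z|$.

**Integer vectors.** Let $b\in\mathbb Z^n$ have $m\ge1$ nonzero coordinates. Put $T=\{i:|b_i|=1\}$ and $z_{ij}=W_{ij}b_ib_j$, and define
$$F(b)=\sum_{i<j:\ \{i,j\}\cap T\ne\emptyset}(z_{ij}-z_{ij}^2),\qquad G(b)=\frac{e\,|T|\,\|b\|^2}{\sqrt{nm}}.$$
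We claim that with probability at least $1-1/n$,
$$F(b)\le G(b)+4\|b\|_1\qquad\text{for all }b\in\mathbb Z^n\setminus\{0\}.\tag{9}$$

Take $L=1+\frac12\log(n/m)$. The variables $z_{ij}$ in $F(b)$ are independent and centered, and their variances sum to at most $|T|\,\|b\|^2/n$. So (8) gives
$$\mathbb Ee^{LF(b)}\le\exp\big(e^L|T|\,\|b\|^2/n\big)=e^{G(b)}.$$
Since $L\ge1$, Markov's inequality shows that a given $b$ violates (9) with probability at most $e^{-4L\|b\|_1}$. Summing over all $b$ with $m$ nonzero coordinates gives
$$\binom nm\Big(2\sum_{r\ge1}e^{-4Lr}\Big)^m\le\Big(\frac{en}m\cdot3e^{-4L}\Big)^m=\Big(\frac{3m}{e^3n}\Big)^m\le\frac{m}{4^mn}.$$
The sum over $1\le m\le n$ is less than $1/n$, which proves the claim.

**Real vectors.** Assume (9), and let $x\in\mathbb R^n$ be nonzero. Round each nonzero $|x_i|$ up to the nearest number $w_i$ of the form $2^k$ with $k\in\mathbb Z$, and set $w_i=0$ if $x_i=0$. Since $W$ has zero diagonal, its quadratic form is affine in each coordinate. Its maximum over the box $\prod_i[-w_i,w_i]$ is therefore attained at a vertex $a$. Thus
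$$x^\top Wx\le a^\top Wa,\qquad|a_i|=w_i\le2|x_i|.$$

For each $k$ such that $2^k$ occurs among the $|a_i|$, define an integer vector $b^{(k)}$ by
$$b^{(k)}_i=\begin{cases}2^{-k}a_i&\text{if }|a_i|\ge2^k,\\0&\text{otherwise}.\end{cases}$$
Let $m_k$ and $T_k$ be the corresponding $m$ and $T$. A pair $i<j$ contributes to $F(b^{(k)})$ only when $\min\{|a_i|,|a_j|\}=2^k$. In that case its contribution to $4^kF(b^{(k)})$ is $W_{ij}a_ia_j-W_{ij}^2\max\{a_i^2,a_j^2\}$. Consequently,
$$\sum_k4^kF(b^{(k)})\ge\tfrac12a^\top Wa-\sum_iR_ia_i^2.$$

We sum the right side of (9) with the same weights. A geometric series gives
$$\sum_k4^k\|b^{(k)}\|_1=\sum_i|a_i|\sum_{k:\,2^k\le|a_i|}2^k\le2\|a\|^2.$$
Now rank the coordinates of $a$ by decreasing magnitude. The sets $T_k$ are disjoint, and every member of $T_k$ has rank at most $m_k$. Since $4^k\|b^{(k)}\|^2\le\|a\|^2$,
$$\sum_k4^kG(b^{(k)})\le e\|a\|^2\sum_k\frac{|T_k|}{\sqrt{nm_k}}\le e\|a\|^2\sum_{r=1}^n\frac1{\sqrt{nr}}\le2e\|a\|^2.$$

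The last three displays, (9), and $8+2e<14$ yield
$$x^\top Wx\le a^\top Wa\le2\sum_i(14+R_i)a_i^2\le\sum_i(112+8R_i)x_i^2.\qquad∎$$

### C.3 Proof of Lemma 2

**One node.** We first show that for some constant $C_1>0$,
$$\mathbb Ee^{\Gamma_i-D_i}\le\mu:=e^{-N+C_1\sqrt N}.\tag{10}$$
In Model 1, independence and (1) bound the left side by $\rho^ne^{144s}$.

In Models 2 and 3, fix $j\ne i$ and let $y=8W_{ij}^2/s$. Since $s\ge1$, we have $0\le y\le32K^2$, and so $e^y\le1+e^{32K^2}y$. Using (1), (3), $e^{-B_{ij}}\le e^K$ and $\rho\ge e^{-K}$, we get
$$\mathbb Ee^{y-B_{ij}}\le\rho+e^{K+32K^2}\,\frac{8s}n\le\rho\,e^{C_2s/n},\qquad C_2:=8e^{2K+32K^2}.$$
Multiplying over $j\ne i$ and using $e^{-B_{ii}}\le\rho$ bounds the left side of (10) by $\rho^ne^{(112+C_2)s}$.

In all three models $\rho^n\le e^{-N}$ by (2), and $s$ is a constant multiple of $\sqrt N$. This proves (10).

For real $y$ we have $(1+y)_+\le e^y$ and $(1+y)_+\le2(1+y/2)_+\le2e^{y/2}$. Hence
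$$\mathbb Eh_i\le\mu,\qquad\mathbb Eh_i^2\le4\mu.$$

**Variance.** We use Hoeffding's projection [19]. For $j\ne i$ let $f_{ij}=\mathbb E[h_i\mid A_{ij}]-\mathbb Eh_i$. The variable $h_i$ depends only on row $i$, so $h_i$ and $h_j$ are independent given $A_{ij}$. Therefore
$$\operatorname{Cov}(h_i,h_j)=\mathbb Ef_{ij}f_{ji}\le\tfrac12\big(\mathbb Ef_{ij}^2+\mathbb Ef_{ji}^2\big).$$
Now $f_{ij}$ is the $L^2$ projection of $h_i$ onto the centered functions of $A_{ij}$. For fixed $i$ these subspaces are mutually orthogonal, so $\sum_{j\ne i}\mathbb Ef_{ij}^2\le\mathbb Eh_i^2$. It follows that
$$\mathbb EH\le n\mu,\qquad\operatorname{Var}H\le2\sum_i\mathbb Eh_i^2\le8n\mu.$$

**Putting together.** Let $\delta=\mathbb P(H>e^{2\sqrt N}n\mu)$. If $N\ge\frac14\log n$, Markov's inequality gives
$$\delta\le e^{-2\sqrt N}\le e^{-\sqrt{\log n}}.$$
If $N<\frac14\log n$, we use $e^{2\sqrt N}\ge7$ and Chebyshev's inequality:
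$$\delta\le\frac{8n\mu}{(6n\mu)^2}\le\frac{e^N}n\le n^{-3/4}\le e^{-\sqrt{\log n}}.$$
The lemma follows with $C=C_1+2$. ∎

## D Proof of the second inequality in Theorem 2

Let $\widehat u$ be the unit top eigenvector of $\widehat Y$ that defines $\widehat\sigma^{\rm sdp}$, and let $\theta$ be its eigenvalue. Put $u_i=g\sigma_i\widehat u_i$, with $g\in\{\pm1\}$ chosen so that $\sum_iu_i\ge0$. Then $u$ is a unit top eigenvector of $Z$, with the same eigenvalue. Hence $Z\succeq\theta uu^\top$, and (7) gives $\theta\ge\mathbf 1^\top Z\mathbf 1/n=n-\gamma\ge0$.

Let $m=\#\{i:u_i\le0\}$. Every other node has $g\widehat\sigma^{\rm sdp}_i=\sigma_i$, so $\operatorname{err}(\widehat\sigma^{\rm sdp},\sigma)\le m/n$. Cauchy–Schwarz on the positive coordinates gives $0\le\sum_iu_i\le\sqrt{n-m}$. Thus $\|\Pi u\|^2=1-\frac1n(\sum_iu_i)^2\ge m/n$, and
$$\gamma=\operatorname{Tr}(\Pi Z\Pi)\ge\theta\|\Pi u\|^2\ge(n-\gamma)\frac mn\ge m-\gamma.$$
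So $\operatorname{err}(\widehat\sigma^{\rm sdp},\sigma)\le2\gamma/n$. Combining this with (6) and $2\le e^{\sqrt N}$ gives the second inequality, on the same event, with $C_e'=\sqrt2(C+3)$. ∎
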